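\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{oss}{Remark}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\BJ}{\mathsf{J}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{{\large\textbf{ON TWO-DIMENSIONAL NONLOCAL\\ CAHN-HILLIARD-NAVIER-STOKES SYSTEMS\\ WITHOUT UNIFORM PARABOLICITY}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the nonlocal Cahn-Hilliard-Navier-Stokes system with constant viscosity in a bounded planar domain. Frigeri, Gal and Grasselli proved that weak solutions are unique when the diffusion coefficient $m(F''+a)$ of the phase equation has a positive lower bound. We prove uniqueness and H\"older continuous dependence, in the same class of solutions, as soon as this coefficient is nonnegative. The mobility $m$ is any bounded nonnegative Lipschitz function, and no growth or compatibility condition is imposed on the potential $F$. We require a second order bound on the kernel, which holds for $W^{2,1}$, Newtonian and Bessel kernels. For constant mobility we also obtain well-posedness for all finite energy data in the borderline case $F''+a\ge0$. Finally, we show that the condition on the kernel cannot be dropped. For a suitable $W^{1,1}$ kernel, and a diffusion coefficient vanishing at a single concentration, the unforced system has infinitely many weak solutions with zero initial data.
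\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{align}
&u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\vp+h(t),\qquad \dv u=0,\label{sy1}\\
&\vp_t+u\cdot\nabla\vp=\dv(m(\vp)\nabla\mu),\label{sy2}\\
&\mu=a\vp-J*\vp+F'(\vp),\label{sy3}
\end{align}
in a bounded domain $\Omega\subset\R^2$. It is a diffuse interface model for two incompressible fluids of equal density, with velocity $u$ and relative concentration $\vp$. The viscosity $\nu>0$ is constant, $m$ is the mobility, $F$ is the potential and $h$ is a body force. The convolution with the interaction kernel $J$ is taken over $\Omega$, and $a=J*1$.

Equation \eqref{sy2} is of second order in $\vp$, with diffusion coefficient
\[
D(x,s):=m(s)\big(F''(s)+a(x)\big).
\]
Weak solutions were constructed in \cite{CFG,FG,FGR}. Frigeri, Gal and Grasselli \cite[Theorems 2--4]{FGG} proved their uniqueness for $J\in W^{1,1}$ in three cases: constant mobility with a regular potential, constant mobility with a singular potential, and a degenerate mobility which is exactly compensated by the singularity of $F''$. In all three cases $D\ge\alpha_0>0$, and this bound is what absorbs the coupling terms. The same bound is present in the uniqueness theory for the equation without flow \cite{GL,GZ,FGG2}, and in the later results on regularity, variable viscosity and unmatched densities \cite{GGG,FGGS,GGGP}.

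Several natural situations are thereby excluded. One is the logarithmic potential with $m(s)=(1-s^2)^k$, $k>1$, for which weak solutions exist by \cite{FGR}. Another is $m(s)=1-s^2$ with a nonsingular potential, as in the deep quench limit. A third is the borderline case $\inf(F''+a)=0$, which permits sharp interfaces (see \cite{BG} for an obstacle potential without flow). For related degenerate equations without flow, uniqueness has been obtained by duality when the mobility is linear \cite{BRB}, or when it is tied to the diffusion by a structural inequality \cite{LW,SY}. We do not know of a uniqueness theorem for \eqref{sy1}--\eqref{sy3} in which $D$ may vanish.

Our main goal is to show that $D\ge0$ is enough (Theorem \ref{main}). No further relation between $m$ and $F$ is needed, and the data, the forces and the solutions are as general as in \cite{FGG}. The kernel must satisfy a second order bound, which holds for the kernels used in \cite{FGG} to construct strong solutions. One would like to keep only $J\in W^{1,1}$, but we prove that uniqueness then fails (Theorem \ref{non}).

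We measure the difference of two concentrations in $L^1$ rather than in a dual norm. The $L^1$ inequality rests on the doubling of the time variable, as in Otto \cite{O} and Carrillo \cite{C}, and on the bracket of nonlinear semigroup theory \cite{Be}. The logarithmic losses in the coupling terms are handled by Yudovich's device \cite{Y}. Theorem \ref{dual} uses the dual norm version of this device, which is known for active scalars \cite{AB} and for the Boussinesq system without diffusion \cite{LLT} (see also \cite{DP}).

The boundary and initial conditions are
\begin{equation}\label{sy4}
m(\vp)\partial_n\mu=0,\quad u=0\quad\text{on }\partial\Omega\times(0,T),\qquad u(0)=u_0,\quad\vp(0)=\vp_0 .
\end{equation}

The paper is organized as follows. Section \ref{S2} contains the assumptions and the notions of solution. The main theorem is proved in Section \ref{S3}. Section \ref{S4} treats solutions whose concentration need not have a gradient, and Section \ref{S5} contains the counterexample.

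\section{Functional setup and preliminary results}\label{S2}

We assume that $\partial\Omega$ is of class $C^2$ and set $Q_T=\Omega\times(0,T)$, $H=L^2(\Omega)$, $V=H^1(\Omega)$. The closures of the solenoidal test fields in $L^2(\Omega)^2$ and $H^1_0(\Omega)^2$ are $G_{div}$ and $V_{div}$, and $b(u,v,w)=\int_\Omega(u\cdot\nabla)v\cdot w$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\overline f$ for the mean of $f$. If $\overline f=0$, then $B_N^{-1}f$ is the solution with zero mean of $-\Delta\zeta=f$, $\partial_n\zeta=0$. We shall use the embedding $W^{1,1}(\Omega)\hookrightarrow H$ and the inequality
\begin{equation}\label{GN}
\|v\|_p\le c\sqrt p\,\|v\|^{2/p}\|v\|_V^{1-2/p},\qquad 2\le p<\infty,
\end{equation}
where $c$ depends only on $\Omega$. Our standing assumptions are the following.
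\begin{description}
\item[(B1)] $J\in W^{1,1}(\R^2)$ is even.
\item[(B2)] $I=\R$ or $I=(-1,1)$, $F\in C^2(I)$, and $m:\overline I\to[0,\infty)$ is bounded and Lipschitz.
\item[(B3)] $D(x,s)\ge0$ for all $x\in\Omega$, $s\in I$.
\end{description}
The additional condition on the kernel is
\begin{description}
\item[(B4)] $\displaystyle\|\nabla^2(J*\psi)\|_p\le C_J\frac{p^2}{p-1}\|\psi\|_p$ for all $1<p<\infty$ and $\psi\in L^p(\Omega)$.
\end{description}
By (B1) we have $a\in W^{1,\infty}(\Omega)$, and (B4) gives $a\in H^2(\Omega)$.

\begin{oss}
Only the values of $J$ on $\Omega-\Omega$ matter, so $J$ may be cut off at infinity. By Young's inequality, (B4) holds if $J\in W^{2,1}$ or $\nabla J\in BV$. It also holds for the admissible kernels of \cite{BRB} and \cite[Section 4]{FGG}, such as the Newtonian and Bessel potentials. For these, $\psi\mapsto\nabla^2(J*\psi)$ is bounded on $L^2$ by \cite[Lemma 2]{BRB} and $|\nabla^3J(x)|\le C|x|^{-3}$, so (B4) is the Calder\'on-Zygmund inequality with its usual constant.
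\end{oss}

For $s\in\overline I$ we put
\[
\Lambda(x,s)=\int_0^sD(x,\sigma)\,d\sigma,\qquad \Theta(s)=sm(s)-\int_0^sm(\sigma)\,d\sigma=\int_0^s\sigma m'(\sigma)\,d\sigma,
\]
where $\Lambda$ may be infinite at the endpoints of $I$. Then
\[
m(\vp)\nabla\mu=\nabla\Lambda(\cdot,\vp)+\Theta(\vp)\nabla a-m(\vp)\nabla J*\vp .
\]
As observed in \cite{FGG}, the force $\mu\nabla\vp$ differs by a gradient from
\[
\mathcal K(\vp):=\vp\nabla J*\vp-\tfrac12\vp^2\nabla a .
\]

\begin{defn}\label{def}
Let $h\in L^2(0,T;V_{div}')$. A pair $[u,\vp]$ is a \emph{generalized solution} on $[0,T]$ if $\vp\in\overline I$ a.e.,
\begin{align*}
&u\in L^2(0,T;V_{div})\cap H^1(0,T;V_{div}'),\\
&\vp\in L^\infty(0,T;H)\cap L^4(Q_T)\cap H^1(0,T;V'),\qquad\Lambda(\cdot,\vp)\in L^2(0,T;V),
\end{align*}
and, for all $w\in V_{div}$, $v\in V$ and almost every $t$,
\begin{align}
&\langle u_t,w\rangle+\nu(\nabla u,\nabla w)+b(u,u,w)=(\mathcal K(\vp),w)+\langle h,w\rangle,\label{wNS}\\
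&\langle\vp_t,v\rangle+(\nabla\Lambda(\cdot,\vp),\nabla v)=(R,\nabla v),\qquad R:=\vp u+m(\vp)\nabla J*\vp-\Theta(\vp)\nabla a.\label{wCH}
\end{align}
It is a \emph{weak solution} if, in addition, $\vp\in L^2(0,T;V)$.
\end{defn}

The solutions in \cite[Theorems 2--4]{FGG} are weak solutions in this sense. Indeed, for $m=1$ one has $\Lambda(\cdot,\vp)=\mu+J*\vp-F'(0)$, while in the degenerate case of \cite{FGG} the function $\Lambda$ is Lipschitz.

Given two solutions $[u_i,\vp_i]$ with forces $h_i$, we write $u=u_2-u_1$, $\vp=\vp_2-\vp_1$, $h=h_2-h_1$ and $\Lambda_i=\Lambda(\cdot,\vp_i)$. We split the difference of the fluxes as $R_2-R_1=R'+R''$, where
\begin{align*}
R'&=\vp u_2+\big(m(\vp_2)-m(\vp_1)\big)\nabla J*\vp_2-\big(\Theta(\vp_2)-\Theta(\vp_1)\big)\nabla a,\\
R''&=\vp_1u+m(\vp_1)\nabla J*\vp .
\end{align*}
By (B2),
\begin{equation}\label{Rp}
|R'|\le\gamma|\vp|,\qquad\gamma:=C\big(|u_2|+|\nabla J*\vp_2|+|\vp_1|+|\vp_2|\big).
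\end{equation}
Testing the difference of the equations \eqref{wNS} by $u$ gives, in the standard way,
\begin{equation}\label{NSd}
\frac12\frac d{dt}\|u\|^2+\frac\nu2\|\nabla u\|^2\le C\|\nabla u_1\|^2\|u\|^2+C\|h\|_{V_{div}'}^2+I_1+I_2,
\end{equation}
with
\[
I_1=(\vp\nabla J*\vp_2+\vp_1\nabla J*\vp,u),\qquad I_2=-\tfrac12\big(\vp(\vp_1+\vp_2)\nabla a,u\big).
\]
We also recall a classical chain rule (cf. \cite{AL}).

\begin{lem}\label{chain}
Let $g:\Omega\times\overline I\to\R$ be a Carath\'eodory function, nondecreasing in $s$, with $|g(x,s)|\le C(1+|s|)$, and let $G(x,s)=\int_0^sg(x,\sigma)d\sigma$. If $\psi\in L^2(0,T;H)\cap H^1(0,T;V')$ takes values in $\overline I$ and $\xi=g(\cdot,\psi)\in L^2(0,T;V)$, then $\frac d{dt}\int_\Omega G(\cdot,\psi)=\langle\psi_t,\xi\rangle$ in $\mathcal D'(0,T)$.
\end{lem}

\begin{proof}
By convexity, the increment of $\int_\Omega G(\cdot,\psi)$ from $t$ to $t+\tau$ lies between $(\psi(t+\tau)-\psi(t),\xi(t))$ and $(\psi(t+\tau)-\psi(t),\xi(t+\tau))$. After division by $\tau$, both bounds tend to $\langle\psi_t,\xi\rangle$ in $L^1_{loc}(0,T)$.
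\end{proof}

\section{Uniqueness of weak solutions (arbitrary mobility)}\label{S3}

Our main result reads as follows.

\begin{thm}\label{main}
Assume (B1)--(B4). For every $u_0\in G_{div}$, $\vp_0\in H$ and $h\in L^2(0,T;V_{div}')$, problem \eqref{sy1}--\eqref{sy4} has at most one weak solution. Moreover, if $[u_i,\vp_i]$ are weak solutions with forces $h_i$, $i=1,2$, and
\[
\|u_2(0)-u_1(0)\|+\|\vp_2(0)-\vp_1(0)\|_1+\|h_2-h_1\|_{L^2(0,T;V_{div}')}\le\ep,
\]
then
\begin{equation}\label{stab}
\sup_{[0,T]}\big(\|u_2-u_1\|+\|\vp_2-\vp_1\|_1\big)+\|u_2-u_1\|_{L^2(0,T;V_{div})}\le C\ep^\theta .
\end{equation}
The constants $C>0$ and $\theta\in(0,1)$ depend only on $m,J,\nu,\Omega,T$ and on bounds for $u_i,\vp_i$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
\end{thm}

For $R\in W^{1,1}(\Omega)^2$ let $\sigma_R=-\dv R\,dx+R\cdot n\,dS$, a measure on $\overline\Omega$. Then
\begin{equation}\label{Gauss}
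(R,\nabla v)=\int_{\overline\Omega}v\,d\sigma_R,\qquad\forall v\in V\cap L^\infty(\Omega),
\end{equation}
where functions in $V$ are defined on $\partial\Omega$ by their traces. We regard such functions, and also $\sigma_R$, as elements of $X=L^1(\overline\Omega;dx+dS)$. Note that $\|\sigma_R\|_X\le c\|R\|_{W^{1,1}}$.

\begin{lem}\label{Kato}
Under (B1)--(B4), any two weak solutions satisfy
\[
\|\vp(t)\|_1\le\|\vp(0)\|_1+\int_0^t\|\sigma_{R''}\|_X\,d\tau,\qquad\forall t\in[0,T].
\]
\end{lem}

\begin{proof}
The functions $\vp_i$, $u_i$, $m(\vp_i)$ and $\nabla J*\vp_i$ belong to $L^2(0,T;H^1)$. Moreover, $\nabla a\in H^1\cap L^\infty$ and $|\Theta(s)|+|\Theta'(s)|\le C|s|$. Hence $R_i,R',R''\in L^1(0,T;W^{1,1}(\Omega)^2)$.

For $\psi\in V$ and $R\in W^{1,1}(\Omega)^2$ define the bracket
\begin{equation}\label{br}
\{\psi,R\}:=\int_{\{\psi\ne0\}}\sgn\psi\,d\sigma_R+|\sigma_R|(\{\psi=0\})
=\lim_{\lambda\downarrow0}\frac{\|\psi+\lambda\sigma_R\|_X-\|\psi\|_X}\lambda .
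\end{equation}
It is subadditive in $R$. The quotient on the right decreases as $\lambda\downarrow0$, and its modulus is at most $\|\sigma_R\|_X$.

\emph{Step 1.} Fix $\delta>0$ and set
\[
P(x,r)=\Lambda(x,r)+\delta r,\qquad S(z)=\max\{-1,\min\{1,\delta^{-3/2}z\}\}.
\]
For $t,s\in(0,T)$ let
\[
\psi=\vp_2(t)-\vp_1(s),\qquad w=\Lambda_2(t)-\Lambda_1(s),\qquad v=S(w+\delta\psi),
\]
and, omitting $x$,
\[
j_2=\int_{\vp_1(s)}^{\vp_2(t)}S\big(P(r)-P(\vp_1(s))\big)dr,\qquad
j_1=\int_{\vp_2(t)}^{\vp_1(s)}S\big(P(r)-P(\vp_2(t))\big)dr .
\]
We test the equation for $\vp_2$ at time $t$ by $v$, and the equation for $\vp_1$ at time $s$ by $-v$. Lemma \ref{chain}, applied in each time variable with the other one fixed, yields
\begin{equation}\label{dbl}
\partial_t\int_\Omega j_2+\partial_s\int_\Omega j_1=-(\nabla w,\nabla v)+\int_{\overline\Omega}v\,d\sigma_{R_2(t)-R_1(s)}\qquad\text{in }\mathcal D'((0,T)^2).
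\end{equation}
By (B3) we have $\partial_rP\ge\delta$, so that $|\psi|-\delta^{1/2}\le j_i\le|\psi|$. We also have $(w+\delta\psi)^\pm\ge\delta\psi^\pm$, and these inequalities pass to the traces. Thus $|v|\le1$, and $v=\sgn\psi$ wherever $|\psi|\ge\delta^{1/2}$, both in $\Omega$ and on $\partial\Omega$. Finally,
\[
-\nabla w\cdot\nabla v=-S'(w+\delta\psi)\big(|\nabla w|^2+\delta\nabla w\cdot\nabla\psi\big)\le\tfrac14\delta^{1/2}|\nabla\psi|^2 .
\]
Letting $\delta\to0$ in \eqref{dbl} and using Fatou's lemma, we obtain
\[
(\partial_t+\partial_s)\|\vp_2(t)-\vp_1(s)\|_1\le\{\vp_2(t)-\vp_1(s),R_2(t)-R_1(s)\}.
\]

\emph{Step 2.} We bound the right-hand side by the quotient in \eqref{br} with $\lambda$ fixed, which is a Lipschitz function on $X\times X$. We test by $\chi(t)\rho_\tau(t-s)$, where $0\le\chi\in C_c^\infty(0,T)$ and $\rho_\tau$ is a mollifier. Translations are continuous in $L^1(0,T;X)$, so we can let $\tau\to0$, and then $\lambda\to0$. This gives
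\[
\frac d{dt}\|\vp\|_1\le\{\vp,R'+R''\}\le\{\vp,R'\}+\|\sigma_{R''}\|_X\qquad\text{in }\mathcal D'(0,T).
\]

\emph{Step 3.} Since $\vp\in C([0,T];H)$, it remains to show that $\{\vp,R'\}=0$ for almost every $t$. Let $v_\eta=\max\{-1,\min\{1,\vp/\eta\}\}$. By \eqref{Rp}, where $\gamma(t)\in H$,
\[
\int_\Omega|R'||\nabla v_\eta|\le\int_{\{0<|\vp|<\eta\}}\gamma|\nabla\vp|\to0\qquad\text{as }\eta\to0 .
\]
Hence \eqref{Gauss} with $v=v_\eta$ gives $\int_{\{\vp\ne0\}}\sgn\vp\,d\sigma_{R'}=0$. Next we take $v=\chi(1-|v_\eta|)$ with $\chi\in C^1(\overline\Omega)$. Since $R'=0$ a.e. in $\Omega\cap\{\vp=0\}$, we get $\int_{\{\vp=0\}}\chi\,d\sigma_{R'}=0$. As $\chi$ is arbitrary, $|\sigma_{R'}|(\{\vp=0\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{stab} for $0<\ep\le e^{-2}$. Larger values of $\ep$ are covered by the bounds on the solutions, and uniqueness follows by letting $\ep\to0$. Set
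\[
L=\log(1/\ep),\qquad y=\|\vp\|_1+\ep,\qquad g=1+\|\vp_1\|_V+\|\vp_2\|_V+\|\nabla u_1\|\in L^2(0,T),
\]
and let $1/p=1-1/(2L)$. Since $\ep^{-1/L}=e$, interpolation gives
\begin{equation}\label{int}
\|\vp\|_p\le\|\vp\|_1^{1-1/L}\|\vp\|^{1/L}\le Cy .
\end{equation}
By (B1) and (B4) we deduce
\[
\|\nabla J*\vp\|\le c\|\nabla J*\vp\|_{W^{1,1}}\le CLy .
\]
The field $\vp_1u$ has zero trace and divergence $u\cdot\nabla\vp_1$. Therefore
\[
\|\sigma_{R''}\|_X\le\|\nabla\vp_1\|\|u\|+C\big(\|\nabla\vp_1\|\|\nabla J*\vp\|+\|\nabla J*\vp\|_{W^{1,1}}\big)\le Cg(\|u\|+Ly).
\]
Let $Y(t)=2\ep+\int_0^t\|\sigma_{R''}\|_X$. By Lemma \ref{Kato},
\begin{equation}\label{Y}
y\le Y,\qquad Y'\le Cg(\|u\|+LY).
\end{equation}

We turn to the velocity. H\"older's and Young's inequalities, \eqref{GN} and \eqref{int} give
\[
|I_1|+|I_2|\le C\|\vp\|_p\big(\|\vp_1\|_{4L}+\|\vp_2\|_{4L}\big)\|u\|_{4L}\le CgLY\|\nabla u\|.
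\]
We combine this with \eqref{NSd} and \eqref{Y}. The weighted quantity $Z=\|u\|^2+L^2Y^2$ then satisfies
\[
Z'+\frac\nu2\|\nabla u\|^2\le C_1(g^2+Lg)Z+C\|h\|_{V_{div}'}^2 ,
\]
in which $L$ appears only to the first power. Choose $t_0\in(0,T]$ with $C_1t_0^{1/2}\|g\|_{L^2(0,T)}\le1/2$. Gronwall's lemma yields
\[
\sup_{[0,t_0]}Z+\int_0^{t_0}\|\nabla u\|^2\le CL^2\ep^2e^{L/2}\le C\ep .
\]
This is \eqref{stab} on $[0,t_0]$ with $\theta=1/2$. The same argument applies on every subinterval of $[0,T]$ of length at most $t_0$. By iteration we obtain \eqref{stab} with $\theta=2^{-\lceil T/t_0\rceil}$.
\end{proof}

\begin{oss}
For degenerate mobilities, weak solutions exist under assumptions (A1)--(A4) of \cite[Section 3.3]{FGG}, for the data described there (see \cite[Theorem 2]{FGR}). Their uniqueness was proved in \cite{FGG} under two more assumptions, (A5) and (A6). Theorem \ref{main} removes both when (B4) holds. In particular, it covers $m(s)=(1-s^2)^k$ for every $k\ge1$, with a logarithmic or a nonsingular potential satisfying (B3). It also allows $m$ and $F''+a$ to vanish on whole intervals.
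\end{oss}

\section{Uniqueness of generalized solutions}\label{S4}

If $F''+a$ vanishes somewhere, the energy does not control $\nabla\vp$. To obtain well-posedness for all finite energy data we need uniqueness in the larger class of Definition \ref{def}. We use the following conditions, the first of which is of the type introduced in \cite{LW}.
\begin{description}
\item[(S1)] $(1+s^2)|m'(s)|^2\le C D(x,s)$ for all $x\in\Omega$ and almost all $s\in I$.
\item[(S2)] Either $\inf m>0$, or $a$ is constant in $\Omega$.
\item[(S3)] There are $s_0\ge1$ and $\alpha_0>0$ such that $D(x,s)\ge\alpha_0$ whenever $s\in I$ and $|s|\ge s_0$.
\end{description}
The first two are automatic for $m=1$, and the third is void for $I=(-1,1)$.

\begin{thm}\label{dual}
Assume (B1)--(B3). Let $[u_i,\vp_i]$ be two generalized solutions whose difference satisfies
\[
\|u(0)\|^2+\|\vp(0)\|_{V'}^2+|\overline{\vp(0)}|+\|h\|^2_{L^2(0,T;V_{div}')}\le\ep .
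\]
Then
\[
\sup_{[0,T]}\big(\|u\|^2+\|\vp\|_{V'}^2\big)+\int_0^T\|\nabla u\|^2\le C\ep^\theta
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $D\ge\alpha_0>0$ on $\Omega\times I$, and $\theta=1$;
\item[(b)] (B4) and (S1)--(S3) hold, $h_2\in L^2(0,T;G_{div})$, and $\theta\in(0,1)$ is arbitrary.
\end{itemize}
Here $C$ depends on $\theta$, on the parameters of the problem, on $[u_2,\vp_2]$ and on the norms of $[u_1,\vp_1]$ in Definition \ref{def}. In particular, generalized solutions are unique in both cases.
\end{thm}

Case (a) is the argument of \cite{FGG}, written for a general mobility. It does not use (B4), and it contains the uniqueness statements of \cite[Theorems 2--4]{FGG}.

In case (b) the term $I_2$ is not controlled by $\|\vp\|_{V'}$. We handle it by a pointwise inequality of Glaeser type (cf. \cite{MS}). Set $\hat a=a-\inf_\Omega a$.

\begin{lem}\label{Gl}
If $a\in W^{1,\infty}(\Omega)\cap H^2(\Omega)$, there is a function $\omega\ge0$ such that
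\[
|\nabla a|^2\le\hat a\,\omega\quad\text{a.e. in }\Omega,\qquad\int_\Omega\omega|v|^2\le C\|v\|\|\nabla v\|\quad\forall v\in H^1_0(\Omega).
\]
\end{lem}

\begin{proof}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $M\in L^2$ be the maximal function of $|\nabla^2a|\mathbf 1_\Omega$. For almost every $x$ and all $r\le d(x)$, Taylor's formula shows that the mean of $|\hat a(y)-\hat a(x)-\nabla a(x)\cdot(y-x)|$ over $B_r(x)$ is at most $r^2M(x)$. Since $\hat a(y)\ge0$, it follows that
\[
|\nabla a(x)|\le c\big(\hat a(x)/r+rM(x)\big).
\]
If $\hat a\le Md^2$, optimizing in $r$ gives $|\nabla a|^2\le c\hat aM$. Otherwise we take $r=d$ and get $|\nabla a|^2\le c\|\nabla a\|_\infty\hat a/d$. So we can take $\omega=C(M+1/d)$. Indeed, $\int_\Omega\omega|v|^2\le C(\|M\|\|v\|_4^2+\|v\|\|v/d\|)$, and we conclude by \eqref{GN} and Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
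As before we may assume $0<\ep\le e^{-4}$. The mean $\overline\vp$ is constant in time. Set
\[
\zeta=B_N^{-1}(\vp-\overline\vp),\qquad W=\big((\Lambda_2-\Lambda_1)\vp\big)^{1/2},\qquad Z=\|u\|^2+\|\nabla\zeta\|^2+\ep,
\]
and $g=1+\|\vp_1\|_4+\|\vp_2\|_4+\|u_2\|_4\in L^4(0,T)$. Then $\|\vp\|_{V'}^2\le CZ$, $|\overline\vp|\le Z$ and $\|\zeta\|_{H^2}\le c\|\vp\|$. Testing the difference of the equations \eqref{wCH} by $\zeta$, we find
\begin{equation}\label{CHd}
\frac12\frac d{dt}\|\nabla\zeta\|^2+\|W\|^2\le C\|\Lambda_2-\Lambda_1\|Z+(R',\nabla\zeta)+(R'',\nabla\zeta).
\end{equation}
Let $\alpha=g^4+\|\nabla u_1\|^2+\|\Lambda_2-\Lambda_1\|\in L^1(0,T)$.

\emph{Case (a).} Here $\|\vp\|\le C\|W\|$. By \eqref{Rp} and \eqref{GN},
\begin{gather*}
|(R',\nabla\zeta)|\le Cg\|W\|^{3/2}\|\nabla\zeta\|^{1/2},\qquad
|(R'',\nabla\zeta)|\le C(g\|\nabla u\|+\|W\|)\|\nabla\zeta\|,\\
|I_1|+|I_2|\le Cg\|W\|\|u\|^{1/2}\|\nabla u\|^{1/2}.
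\end{gather*}
Adding \eqref{NSd} and \eqref{CHd}, we get $Z'+\frac\nu2\|\nabla u\|^2\le C\alpha Z+C\|h\|_{V_{div}'}^2$, and Gronwall's lemma applies.

\emph{Case (b).} From (B4) with $p=2$ and duality, and from (B4) with $p=4$, we have
\begin{equation}\label{Jd}
\|\nabla J*\vp\|\le C\|\vp\|_{V'},\qquad\|\nabla J*\vp_2\|_\infty+\|\nabla J*\vp_2\|_{W^{1,4}}\le Cg .
\end{equation}
Since $|(\vp\nabla J*\vp_2,u)|\le\|\vp\|_{V'}\|u\cdot\nabla J*\vp_2\|_V$, this gives
\[
|I_1|+|(R'',\nabla\zeta)|\le CgZ^{1/2}\|\nabla u\|+CZ .
\]
By (S1) and the Cauchy-Schwarz inequality, $|m(\vp_2)-m(\vp_1)|+|\Theta(\vp_2)-\Theta(\vp_1)|\le CW$. Hence
\[
|(R'-\vp u_2,\nabla\zeta)|\le Cg\|W\|Z^{1/2}.
\]

If $a$ is constant, then $I_2=0$. Otherwise $\inf m>0$, so (B3) gives $F''+\inf a\ge0$, and thus $\hat a\vp^2\le CW^2$. Where $\max_i|\vp_i|>2s_0$, at least one third of the segment joining $\vp_1$ and $\vp_2$ lies in $\{|s|\ge s_0\}$, so that $\vp^2\le CW^2$ by (S3). Using Lemma \ref{Gl} on the remaining set, we obtain
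\[
|I_2|\le C\int_\Omega W\big(|\vp_1|+|\vp_2|+\omega^{1/2}\big)|u|\le Cg\|W\|\|u\|^{1/2}\|\nabla u\|^{1/2}.
\]

For the transport term, let $L=\log(1/\ep)\ge4$ and integrate by parts:
\[
(\vp u_2,\nabla\zeta)=\int_\Omega\nabla u_2:\nabla\zeta\otimes\nabla\zeta\le\|\nabla u_2\|_L\|\nabla\zeta\|^{2-4/L}\|\nabla\zeta\|_4^{4/L}\le C\|\nabla u_2\|_LZ .
\]
Here we used $\|\nabla\zeta\|_4\le C$ and $Z^{-2/L}\le e^2$. Collecting the estimates, we arrive at
\begin{equation}\label{Zb}
Z'+\frac\nu2\|\nabla u\|^2\le C\big(\alpha+\|\nabla u_2\|_L\big)Z+C\|h\|_{V_{div}'}^2 .
\end{equation}

Now $u_2$ is the Leray solution of the two-dimensional Navier-Stokes equations with force $\mathcal K(\vp_2)+h_2\in L^2(Q_T)^2$. By the classical smoothing estimate \cite[Chapter III]{T}, the function $\varpi=\|\nabla u_2\|+t^{1/2}\|u_2\|_{H^2}$ belongs to $L^2(0,T)$. For every $\tau\in(0,T)$, \eqref{GN} gives
\[
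\int_0^T\|\nabla u_2\|_L\,dt\le C\sqrt L\int_0^T\varpi\,t^{\frac1L-\frac12}dt\le CL\|\varpi\|_{L^2(0,\tau)}+C_\tau\sqrt L .
\]
So this integral is $o(L)$ as $L\to\infty$. Gronwall's lemma applied to \eqref{Zb} then yields the bound $C\ep e^{o(L)}\le C_\theta\ep^\theta$.
\end{proof}

We can now allow $c_0=0$ in the hypothesis $F''+a\ge c_0$ of \cite[Theorem 2]{FGG}.

\begin{cor}\label{wp}
Let $m=1$, assume (B1), (B4) and $a\ge0$, and let $F\in C^{2,1}_{loc}(\R)$ satisfy
\[
F''(s)+a(x)\ge\max\{0,\,c_1|s|^{2q}-c_2\},\qquad|F'(s)|^r\le c_3|F(s)|+c_4,
\]
for some $c_i,q>0$ and $r\in(1,2]$. Then, for all $u_0\in G_{div}$, $\vp_0\in H$ with $F(\vp_0)\in L^1(\Omega)$, and $h\in L^2(0,T;G_{div})$, there is exactly one generalized solution.
\end{cor}

\begin{proof}
Uniqueness follows from Theorem \ref{dual}(b). For $\delta\in(0,1)$, the potential $F(s)+\delta s^2/2$ satisfies the assumptions of the existence theorem of \cite{CFG} (see \cite[Theorem 1]{FGG}). That theorem provides a weak solution $[u_\delta,\vp_\delta]$ obeying the energy inequality. Uniformly in $\delta$, this inequality bounds $u_\delta$ in $L^\infty(0,T;G_{div})\cap L^2(0,T;V_{div})$, $F(\vp_\delta)$ in $L^\infty(0,T;L^1)$, $\vp_\delta$ in $L^\infty(0,T;L^{2+2q})$ and $\nabla\mu_\delta$ in $L^2(Q_T)$.

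The growth condition on $F'$ bounds $\overline{\mu_\delta}$. Hence $\xi_\delta=\Lambda(\cdot,\vp_\delta)+\delta\vp_\delta$ is bounded in $L^2(0,T;V)$. Since $|\vp_\delta|\le C(1+|\xi_\delta|)$, the family $\vp_\delta$ is bounded in $L^2(0,T;L^p)$ for all $p<\infty$, and therefore in $L^4(Q_T)$. The equations now bound the time derivatives.

Along a subsequence, $u_\delta\to u$ in $L^2(Q_T)$, $\vp_\delta\to\vp$ in $C([0,T];V')$ and $\xi_\delta\rightharpoonup\xi$ in $L^2(0,T;V)$. Thus $\int_{Q_T}\Lambda(\cdot,\vp_\delta)\vp_\delta\to\int_{Q_T}\xi\vp$. By maximal monotonicity $\xi=\Lambda(\cdot,\vp)$, and
\[
\int_{Q_T}\hat a\,|\vp_\delta-\vp|^2\le\int_{Q_T}\big(\Lambda(\cdot,\vp_\delta)-\Lambda(\cdot,\vp)\big)(\vp_\delta-\vp)\to0 .
\]
As $\nabla a=0$ a.e. on $\{\hat a=0\}$, we get $\vp_\delta^2\nabla a\rightharpoonup\vp^2\nabla a$ in $L^2(Q_T)$. By \eqref{Jd}, $\nabla J*\vp_\delta$ converges strongly in $L^2(Q_T)$. We can therefore pass to the limit in \eqref{wNS} and \eqref{wCH}.
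\end{proof}

\begin{oss}
The proofs of Theorems \ref{main} and \ref{dual} use the regularity of $a$, but not the identity $a=J*1$. They therefore apply, with $a=0$, to the model $\mu=F'(\vp)-J*\vp$ of \cite{GGG,GGGP}. If $F''(s)=c/(1-s^2)$ with $c>0$, then (S1)--(S3) hold for $m(s)=(1-s^2)^k$ and every $k\ge1$.
\end{oss}

\section{Nonuniqueness of weak solutions (rough kernel)}\label{S5}

Under (B1)--(B3), weak solutions are unique if either $D\ge\alpha_0>0$ or (B4) holds. We now show that these two conditions cannot be dropped together. Let
\[
\beta(s)=\begin{cases}s^{3/2},&s\ge0,\\-2|s|^{3/2},&s<0,\end{cases}\qquad F(s)=\tfrac25s\beta(s).
\]
Then $F\in C^{2,1/2}_{loc}(\R)$, $F'=\beta$, and $F''(s)>0$ for $s\ne0$.

\begin{thm}\label{non}
Let $\Omega$ be the unit disc, $m=1$, $h=0$, and let $F$ be as above. There is a radial, compactly supported kernel $J\in H^1(\R^2)$ with $a=0$ in $\Omega$, so that (B1)--(B3) hold, with the following property. For every $T>0$, problem \eqref{sy1}--\eqref{sy4} with $u_0=0$ and $\vp_0=0$ has infinitely many weak solutions on $[0,T]$.
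\end{thm}

The kernel makes a lacunary sequence of radial modes unstable, with rates tending to infinity. Because $\beta$ is not odd, each mode, once saturated, excites the next coarser one. The whole cascade takes a finite time.

\begin{proof}
\emph{Step 1. The kernel.} Let $\BJ_0$, $\BJ_1$ be the Bessel functions. Choose zeros $k_n$ of $\BJ_1$, with $k_1$ large and $k_n^{24}\le k_{n+1}\le2k_n^{24}$. Set
\[
\lambda_n=k_n^{1/4},\qquad\kappa_n=\lambda_nk_n^{-2},\qquad\delta_n=\kappa_n^2,\qquad e_n=\frac{\BJ_0(k_nr)}{\sqrt\pi\,|\BJ_0(k_n)|},
\]
where $r$ is the distance to the origin. Note that $\delta_n^{3/2}=\kappa_n\delta_n$. The $e_n$ are orthonormal Neumann eigenfunctions with zero mean and eigenvalues $k_n^2$. Let $A=(\pi r)^{-1/2}$. The standard asymptotics of $\BJ_0$ and $\BJ_1$ give $\pi\BJ_0(k_n)^2=2k_n^{-1}(1+O(k_n^{-1}))$ and
\begin{equation}\label{as}
|e_n|\le CA,\qquad\|e_n-A\cos(k_nr-\pi/4)\|\le Ck_n^{-1/2}.
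\end{equation}
Since $(s\BJ_1)'=s\BJ_0$, $\BJ_1=(1-\BJ_0)'$ and $\BJ_0\le1$, two integrations by parts give
\[
\int_0^{k_n}s^{1/2}\BJ_0\,ds=\frac12\int_0^{k_n}s^{-1/2}\BJ_1\,ds\ge\frac14\int_0^{k_n}s^{-3/2}(1-\BJ_0)\,ds\ge c>0 .
\]
Consequently
\begin{equation}\label{seed}
(A,e_n)\ge c/k_n .
\end{equation}

With a radial $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, define
\[
J(z)=\chi(z)\sum_{n\ge1}\kappa_n\frac{\BJ_0(k_n|z|)}{\pi\BJ_0(k_n)^2}.
\]
The $n$-th term has $H^1$ norm at most $C\kappa_nk_n^{3/2}=Ck_n^{-1/4}$, so $J\in H^1(\R^2)$. The mean of $\BJ_0(k|x-y|)$ over the circle $|y|=\rho$ equals $\BJ_0(k|x|)\BJ_0(k\rho)$. Hence, for radial $\psi\in H$,
\begin{equation}\label{diag}
J*\psi=\sum_{n\ge1}\kappa_n(\psi,e_n)e_n\qquad\text{in }\Omega.
\end{equation}
In particular $a=0$.

\emph{Step 2. Truncated problems.} Fix $\ell\ge2$ and a small $\eta\in(0,1)$, and consider
\[
\vp_t=\Delta\mu,\qquad\partial_n\mu=0,\qquad\mu=\beta(\vp)-\sum_{j\le\ell}\kappa_jx_je_j,\qquad\vp(0)=\eta\delta_\ell e_\ell,
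\]
where $x_j=(\vp,e_j)$. In Steps 2--4 all indices are at most $\ell$. This problem is a bounded linear perturbation of the gradient flow of the convex functional $\int_\Omega F$ in $\{f\in V':\overline f=0\}$. By \cite[Chapter III]{Br} it has a unique global solution, which is radial by uniqueness. It satisfies $\mu\in L^2(0,T;V)$ for all $T$, and
\[
E(t)+\int_0^t\|\nabla\mu\|^2=E(0),\qquad E:=\int_\Omega F(\vp)-\frac12\sum_j\kappa_jx_j^2 .
\]
For $\eta$ small we have $E(0)\le-\frac14\eta^2\kappa_\ell\delta_\ell^2$.

From now on, $C$ and $c$ are independent of $\ell$, $n$ and $k_1$. Since $E<0$ and $\sum_jx_j^2\le C\|\vp\|_{5/2}^2$, Young's inequality gives, for each $n$,
\begin{equation}\label{en}
\int_\Omega F(\vp)+|E|\le C\Big(\kappa_n\delta_n^2+\sum_{j<n}\kappa_jx_j^2\Big).
\end{equation}
The function $\Phi(t)=\max_{[0,t]}(\int_\Omega F(\vp))^{2/5}$ is continuous, and $\|\vp\|_{5/2}\le C\Phi$. By \eqref{as},
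\begin{equation}\label{ode}
x_j'=\lambda_jx_j-k_j^2f_j,\qquad f_j:=(\beta(\vp),e_j),\qquad|f_j|\le C\Phi^{3/2}.
\end{equation}

We claim that, for $\eta$ small and $k_1$ large, there is for each $n\le\ell$ a time $t_n$ such that
\begin{equation}\label{claim}
t_n\le\lambda_n^{-1/2},\qquad|x_n(t_n)|=\eta\delta_n,\qquad E(t_n)\le-\tfrac14\eta^2\kappa_n\delta_n^2 .
\end{equation}
For $n=\ell$ we take $t_\ell=0$. Assume \eqref{claim} for some $n\ge2$. In Steps 3 and 4 we prove it for $n-1$. We write $k,\lambda,\kappa,\delta$ for the quantities with index $n$, and we use a tilde for those with index $n-1$. We also set
\[
y=x_{n-1},\qquad Y(t)=\max_{[0,t]}|y|,\qquad\tau=\tilde\lambda^{-1/2}\le1,\qquad y_*=C_0\kappa\delta/\tilde\kappa ,
\]
where $C_0\ge1$ is chosen below. For $k_1$ large, $y_*\le\eta\tilde\delta/2$. Let $t'\le t^*$ be the first times at which $|y|$ reaches $y_*$ and $\eta\tilde\delta$, respectively. Each is set equal to $\tau$ if the level is not reached earlier.

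\emph{Step 3. Growth of the coarser mode.} For $j\le n-2$ we have $x_j(0)=0$ and $\lambda_j\tau\le1$. So \eqref{ode} gives
\begin{equation}\label{low}
\kappa_j|x_j|\le C\Phi^{3/2}\qquad\text{on }[0,\tau],\quad j\le n-2 .
\end{equation}
Then \eqref{en} yields $\Phi^{5/2}\le C(\kappa\delta^2+\tilde\kappa Y^2+\Phi^3/\kappa_{n-2})$, where the last term is absent if $n=2$. On $[0,t^*]$ the first two terms are at most $C\tilde\delta^{5/2}$. Moreover, $\Phi(0)\le C\delta$, and $\tilde\delta^{1/2}/\kappa_{n-2}$ is small. By continuity the last term can be absorbed, and
\begin{equation}\label{Phi}
\Phi^{5/2}\le C(\kappa\delta^2+\tilde\kappa Y^2)\qquad\text{on }[0,t^*].
\end{equation}

Suppose that $t'\le\tau/2$; this is proved in Step 4. On $[t',t^*]$ we have $y_*\le Y\le\eta\tilde\delta$, and so
\[
|f_{n-1}|\le C\big(\kappa\delta+(\tilde\kappa Y^2)^{3/5}\big)\le C\big(C_0^{-1}+\eta^{1/5}\big)\tilde\kappa Y,
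\]
with $C$ independent of $C_0$ and $\eta$. We now fix $C_0$ large and $\eta$ small, so that $|y'-\tilde\lambda y|\le\tilde\lambda Y/4$. Later constants may depend on $C_0$ and $\eta$.

It follows that $|y|$ increases as long as $|y|\ge Y/2$. Since $|y(t')|=Y(t')$, we get $|y|=Y$ and $|y|'\ge\frac34\tilde\lambda|y|$ on $[t',t^*]$. As $y_*\ge\kappa^3$ and $k\le2\tilde k^{24}$,
\[
t^*-t'\le C\tilde\lambda^{-1}\log\tilde k<\tau/2 .
\]
Therefore $t^*<\tau$ and $|y(t^*)|=\eta\tilde\delta$. Finally, $|y'|=|(\nabla\mu,\nabla\tilde e)|\le\tilde k\|\nabla\mu\|$, whence
\[
-E(t^*)\ge\tilde k^{-2}\int_{t'}^{t^*}|y'|^2\ge\frac38\tilde\kappa\big(\eta^2\tilde\delta^2-y_*^2\big)\ge\frac14\eta^2\tilde\kappa\tilde\delta^2 .
\]
This is \eqref{claim} with $t_{n-1}=t^*$.

\emph{Step 4. Excitation of the coarser mode.} We prove that $t'\le\tau/2$. On $[0,t']$, the definition of $y_*$, \eqref{Phi} and \eqref{low} give
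\[
\Phi\le C\delta,\qquad\kappa_j|x_j|\le C\kappa\delta\quad(j<n),\qquad\sum_{j\ne n}\kappa_jx_j^2\le C\kappa\delta^2\Big(\frac\kappa{\tilde\kappa}+\frac{\kappa_{n+1}}\kappa\Big).
\]
Since $E$ is nonincreasing, \eqref{claim} implies, for $k_1$ large,
\begin{equation}\label{xn}
|x_n(t)|\ge c\delta\qquad\text{whenever }t_n\le t\le t'.
\end{equation}
By \eqref{en} we have $\int_0^{t'}\|\nabla\mu\|^2\le C\kappa\delta^2$. Also $|\overline\mu|\le C\kappa\delta$, $\|\vp(0)\|_{V'}\le C\delta/k$ and $\kappa^{1/2}=k^{-7/8}$. Hence
\begin{equation}\label{weak}
\int_0^{t'}\|\mu\|_V\,dt+\sup_{[0,t']}\|\vp\|_{V'}\le C\delta k^{-7/8}.
\end{equation}

We compare $\vp$ with an explicit oscillating profile. The integral $\int_0^{2\pi}\beta^{-1}(\cos s-\vartheta)\,ds$ is positive for $\vartheta=0$ and negative for $\vartheta=1$. Fix $\vartheta\in(0,1)$ for which it vanishes, and set
\[
\beta^*=\kappa A\big(x_n\cos(kr-\pi/4)-\vartheta|x_n|\big),\qquad\vp^*=\beta^{-1}(\beta^*).
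\]
By homogeneity, $\vp^*=(\kappa|x_n|)^{2/3}(\pi r)^{-1/3}w(kr)$, where $w$ is one of two fixed periodic functions with zero mean. The primitive of $w$ is bounded. Integrating by parts in $r$, we obtain for $v\in V$
\[
|(\vp^*,v)|\le\frac{C\delta}k\Big(\int_{\partial\Omega}|v|+\int_\Omega r^{-4/3}|v|+\int_\Omega r^{-1/3}|\nabla v|\Big)\le\frac{C\delta}k\|v\|_V .
\]
Thus $\psi=\vp-\vp^*$ satisfies $\|\psi\|_{5/2}\le C\delta$ and $\|\psi\|_{V'}\le C\delta k^{-7/8}$. By \eqref{as},
\[
\beta(\vp)-\beta^*=\mu+U+\vartheta\kappa|x_n|A+\varrho,\qquad U=\sum_{j<n}\kappa_jx_je_j,
\]
where $\|U\|_V\le C\kappa\delta\tilde k$, and where the remainder, which includes the modes $j>n$, satisfies $\|\varrho\|\le C\kappa\delta k^{-1/2}$.

We multiply this identity by $\psi$. Since $(\mu,\vp)=-\frac12\frac d{dt}\|\nabla B_N^{-1}\vp\|^2$, estimate \eqref{weak} gives
\[
\int_0^{t'}(\mu,\psi)\,dt\le C\delta^2k^{-2}+C\delta^2k^{-15/8}\le C\kappa\delta^2k^{-1/8}.
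\]
Next, $|(U+\varrho,\psi)|\le C\kappa\delta^2k^{-1/2}$. If we truncate $A$ at its value at $r=1/k$, we make an error $O(k^{-1/2})$ in $H$ and obtain a function of norm $O(k^{1/2})$ in $V$. So $|(A,\psi)|\le C\delta k^{-3/8}$. Altogether,
\[
\int_0^{t'}\big(\beta(\vp)-\beta^*,\vp-\vp^*\big)\,dt\le C\kappa\delta^2k^{-1/8}.
\]

Now we have the pointwise bound
\[
|\beta(\vp)-\beta^*|^2\le C(|\vp|+|\vp^*|)^{1/2}(\beta(\vp)-\beta^*)(\vp-\vp^*),
\]
and $\int_\Omega(|\vp|+|\vp^*|)^{1/2}\tilde e^2\le C\delta^{1/2}\|\tilde e\|_{5/2}^2\le C\kappa$. The Cauchy-Schwarz inequality gives
\[
\int_0^{t'}|(\beta(\vp)-\beta^*,\tilde e)|\,dt\le C\kappa\delta k^{-1/16}.
\]
Using \eqref{as}, $(e_n,\tilde e)=0$ and $k\ge\tilde k^{24}$, we conclude that
\begin{equation}\label{f}
\int_0^{t'}\big|f_{n-1}+\vartheta\kappa|x_n|(A,\tilde e)\big|\,dt\le C\kappa\delta\tilde k^{-3/2}.
\end{equation}

If $t'<2/\tilde\lambda$, then $t'\le\tau/2$ and we are done. Otherwise, observe that $t_n\le k^{-1/8}\le1/\tilde\lambda$ and $y(0)=0$. From \eqref{ode}, \eqref{seed}, \eqref{xn} and \eqref{f} we deduce, for $k_1$ large,
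\[
e^{-\tilde\lambda t'}y(t')=-\tilde k^2\int_0^{t'}e^{-\tilde\lambda t}f_{n-1}\,dt\ge\tilde k^2\kappa\delta\big(c\tilde k^{-5/4}-C\tilde k^{-3/2}\big)\ge\frac{c\,y_*}{\tilde k}.
\]
Since $|y(t')|\le y_*$, this gives $t'\le C\tilde\lambda^{-1}\log\tilde k\le\tau/2$. The claim \eqref{claim} is proved.

\emph{Step 5. Passage to the limit.} By \eqref{en} with $n=1$, $\vp$ is bounded in $L^\infty(0,T;L^{5/2})\cap H^1(0,T;V')$ uniformly in $\ell$. Likewise $\mu$ and $\beta(\vp)$ are bounded in $L^2(0,T;V)$, because $\kappa_jk_j\le1$. To estimate $\nabla\vp$, let
\[
g_\ep(s)=\int_0^s|\sigma|^{-1/2}\mathbf 1_{\{|\sigma|>\ep\}}\,d\sigma,\qquad\vp^\ep=(|\vp|-\ep)^+\sgn\vp .
\]
Both $g_\ep(\vp)$ and $\vp^\ep$ are Lipschitz functions of $\beta(\vp)$. Moreover, $\nabla\beta(\vp)\cdot\nabla g_\ep(\vp)\ge|\nabla\vp^\ep|^2$ and $\|g_\ep(\vp)\|\le C$. Testing by $g_\ep(\vp)$ and using Lemma \ref{chain}, we get
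\[
\int_0^T\|\nabla\vp^\ep\|^2\le C+C\int_0^T\Big(\sum_{j\le\ell}\lambda_j^2x_j^2\Big)^{1/2}.
\]
Letting $\ep\to0$ shows that $\vp\in L^2(0,T;V)$, with the same bound. Since $\sum_j\lambda_j^2x_j^2\le\|\nabla\vp\|^2$, the norm of $\vp$ in this space is bounded independently of $\ell$.

By the Aubin-Lions lemma, a subsequence converges as $\ell\to\infty$ in $L^2(Q_T)\cap C([0,T];V')$, for every $T$. The limit $\vp$ is radial, belongs to $L^2(0,T;V)$ together with $\beta(\vp)$, and satisfies $\vp(0)=0$. By \eqref{diag} it solves \eqref{wCH} with $u=0$. The field $\mathcal K(\vp)$ is radial, hence orthogonal to $V_{div}$. So $[0,\vp]$ is a weak solution with $h=0$.

By \eqref{claim}, for every $n$ we have $|(\vp(t),e_n)|=\eta\delta_n$ at some $t\le\lambda_n^{-1/2}$. Thus $\vp$ does not vanish identically on any interval $(0,t)$. Extending $\vp$ by zero to negative times, the pairs $[0,\vp(\cdot-s)]$, $0\le s\le T$, are distinct weak solutions on $[0,T]$ with zero initial data.
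\end{proof}

\section{Conclusions}

For constant viscosity and kernels satisfying (B4), weak solutions in two dimensions are unique whenever the diffusion coefficient $m(F''+a)$ is nonnegative. No lower bound on this coefficient and no compatibility between $m$ and $F$ is needed. For constant mobility, the borderline case $F''+a\ge0$ is well posed for all finite energy data and square integrable forces. For kernels which are only in $W^{1,1}$ the situation is different: uniqueness holds if the diffusion is uniformly positive, but it can fail when the diffusion vanishes at a single concentration.

One intermediate case is not decided here. It is that of a $W^{1,1}$ kernel violating (B4), with $F''+a\ge c_0>0$, where $D$ degenerates only through the mobility. Variable viscosity has not been considered.

\end{document}
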